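\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\as}{as}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Tails of random circumscribed polytopes]{Sharp Concentration, Isoperimetry and Exact Tail Exponents for Random Circumscribed Polytopes}
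\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A22, 52A27, 60F10}

\begin{abstract}
We determine the tails of the volume difference between a convex body in $\R^n$ and the intersection of $N$ random supporting halfspaces. For a $C^2$ body, a deviation of size $t$ from the mean has probability at most $2\exp(-c\min\{N^{1+\frac4{n-1}}t^2,Nt^{\frac{n-1}{n+1}}\})$, and both terms are optimal. This removes the logarithmic factors, the conditioning and the curvature assumption from a theorem of Hoehner and Kur. For an arbitrary body and an arbitrary distribution of the halfspaces, such a bound is equivalent to an isoperimetric inequality.

For smooth bodies we also find the logarithmic asymptotics of both tails at every scale beyond the standard deviation. In the upper tail, an explicit formula describes the passage from Gaussian fluctuations to one large hole. The lower tail is Gaussian up to the scale of the mean, where it has a convex rate function whose domain ends at the constant of best approximation.
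\end{abstract}
\maketitle

\section{Introduction and main results}

A simple way to build a polytope around a convex body is to intersect some of its supporting halfspaces, chosen at random. For smooth bodies, the expected excess volume has the same order as that of the best polytope with equally many facets \cite{BR,Gr}. We ask how likely the excess volume is to differ from its mean by a given amount.

Let $K\subset\R^n$, $n\ge2$, be a convex body. For $u\in\Sp$, let $H_u=\{y:\ip yu>\max_{x\in K}\ip xu\}$. Given independent $U_1,\dots,U_N$ with a common law $\mu$ on $\Sp$, put
\[
P_N:=\R^n\setminus\bigcup_{i=1}^NH_{U_i},\qquad V_N:=|(P_N\cap L)\setminus K|.
\]
Here $L$ is a fixed convex body containing $K$ in its interior. It is needed because $P_N$ may be unbounded. In the \emph{boundary model with density $g$} we take $U_i=\nu(X_i)$, where $\nu$ is the Gauss map and the $X_i\in\partial K$ have density $g$ with respect to surface area.

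For the boundary model of a $C^2$ body with positive curvature, Hoehner and Kur \cite[Theorem 1.1]{HK} bound the probability of a deviation of size $t$ by
\[
2\exp\big(-cN^{1+\frac4{n-1}}(\ln N)^{-2-\frac4{n-1}}t^2\big).
\]
Their bound is conditional on an event that fails with probability at most $\exp(-cN^{\frac12-\frac2{n-1}}\ln N)$, which tends to zero only for $n\ge5$. Our first theorem is the sharp form of this inequality.

\begin{theorem}\label{main}
Suppose that a ball rolls freely in $K$, as it does if $K$ is of class $C^2$. Consider the boundary model with $\inf g>0$. There is $c=c(K,L,g)>0$ such that for all $N\ge1$ and $t>0$,
\begin{align}
\Pr(V_N-\E V_N\ge t)&\le2\exp\Big(-c\min\big\{N^{1+\frac4{n-1}}t^2,\ Nt^{\frac{n-1}{n+1}}\big\}\Big),\label{up}\\
\Pr(V_N-\E V_N\le-t)&\le\exp\big(-cN^{1+\frac4{n-1}}t^2\big).\label{low}
\end{align}
\end{theorem}

This is a special case of a result with no assumption on $K$ or $\mu$. For $E\subset\R^n$, let
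\[
\cC(E):=\{u\in\Sp:H_u\cap E\ne\emptyset\},\qquad p(E):=\mu(\cC(E)).
\]
Thus $E\subset P_N$ exactly when the sample misses the ``hole'' $\cC(E)$, which has probability $(1-p(E))^N$. The largest volume that a hole of measure $h$ can produce is
\[
\Phi(h):=\sup\{|E|:E\subset L\setminus K\text{ Borel},\ p(E)\le h\}.
\]

\begin{theorem}\label{equiv}
Let $K$ and $\mu$ be arbitrary, and let $\gamma>1$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $A>0$ such that $\Phi(h)\le Ah^\gamma$ for all $h\ge0$.
\item[(ii)] $\E V_N\to0$, and there is $c>0$ such that for all $N\ge1$ and $t>0$,
\[
\Pr(V_N-\E V_N\ge t)\le2\exp\big(-c\min\{N^{2\gamma-1}t^2,\ Nt^{1/\gamma}\}\big).
\]
\end{enumerate}
Under {\rm(i)}, also $\Pr(V_N-\E V_N\le-t)\le\exp(-cN^{2\gamma-1}t^2)$, and $c$ depends only on $n,\gamma,A$.
\end{theorem}

\begin{corollary}\label{general}
Let $K$ be any convex body.
\begin{enumerate}
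\item[(a)] If $\mu$ dominates a positive multiple of the surface area measure of $K+B_n$, then \eqref{up} and \eqref{low} hold.
\item[(b)] In the boundary model with $\inf g>0$, the inequalities of Theorem \ref{equiv} hold with $\gamma=\frac n{n-1}$. For some $K$ and uniform $g$, statement {\rm(ii)} fails for every larger $\gamma$.
\end{enumerate}
\end{corollary}

Next we find the exact constants in the exponents. Consider the boundary model of a $C^2$ body with Gaussian curvature $\kappa\ge0$, and write $\mu$ also for $g\,dx$. Put $d=n-1$, $\gamma=\frac{n+1}{n-1}$ and
\[
\psi:=\tfrac12|B_d|^{-2/d}\kappa^{1/d}g^{-\gamma},\qquad
b:=\frac{2\max\psi}{n(n+1)},\qquad
\tau^2:=\alpha\int\psi^2\,d\mu+\beta^2\var_\mu\psi .
\]
The constants $\alpha,\beta>0$ depend only on the dimension:
\begin{equation}\label{ab}
\alpha:=\int_0^\infty\!\!\int_0^\infty\!\!\int_{\R^d}e^{-r-r'}(e^\omega-1-\omega)\,dw\,d(r^{2/d})\,d(r'^{\,2/d}),\qquad
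\beta:=\int_0^\infty re^{-r}\,d(r^{2/d}).
\end{equation}
Here $\omega=\omega(r,r',w)$ is the volume of the intersection of two balls in $\R^d$ with volumes $r,r'$ and centers $0,w$. Since $\omega\le\min\{r,r'\}$ and $\int\omega\,dw=rr'$, the constant $\alpha$ is finite.

\begin{theorem}\label{exact}
Let $K$ be of class $C^2$ and let $g$ be continuous and positive. Then $\sigma_N^2:=\var V_N\sim\tau^2N^{-1-\frac4{n-1}}$, and $(V_N-\E V_N)/\sigma_N$ converges in law to a standard Gaussian. Let $t=t_N$ satisfy $t/\sigma_N\to\infty$.
\begin{enumerate}
\item[(a)] If $t\to0$, then
\[
-\ln\Pr(V_N-\E V_N\ge t)\sim\min_{0\le s\le t}\Big\{\frac{(t-s)^2}{2\sigma_N^2}+N\Big(\frac sb\Big)^{\frac{n-1}{n+1}}\Big\}.
\]
\item[(b)] If $t=o(N^{-\frac2{n-1}})$, then $-\ln\Pr(V_N-\E V_N\le-t)\sim t^2/(2\sigma_N^2)$.
\end{enumerate}
\end{theorem}

The remaining deviations have exponents of order $N$. To describe them, put
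\[
J(t):=\inf\{-\ln(1-p(E)):E\subset L\setminus K\text{ Borel},\ |E|\ge t\}.
\]
Now let $K$ be $C^2$ with $\kappa>0$, and let $g$ be continuous and positive. B\"or\"oczky and Reitzner \cite{BR} proved that $N^{2/d}\E V_N\to\bar v:=\Gamma(\gamma)\int\psi\,d\mu$. Gruber \cite{Gr} proved that
\begin{equation}\label{gruber}
N^{2/d}\min\{|P\setminus K|:P\supset K\text{ has at most $N$ facets}\}\to v_*:=\tfrac12\divv_{n-1}\as(K)^\gamma,
\end{equation}
where $\divv_{n-1}$ is the Dirichlet--Voronoi tiling number and $\as(K)=\int_{\partial K}\kappa^{1/(n+1)}dx$.

\begin{theorem}\label{ldp}
{\rm(a)} For arbitrary $K$ and $\mu$, and $0<t\le|L\setminus K|$, we have $N^{-1}\ln\Pr(V_N\ge t)\to-J(t)$.

{\rm(b)} Let $K$ be $C^2$ with $\kappa>0$, and let $g$ be continuous and positive. There is a convex function $I:(v_*,\infty)\to[0,\infty)$, positive for $v<\bar v$ and zero for $v>\bar v$, such that
\[
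N^{-1}\ln\Pr\big(N^{\frac2{n-1}}V_N\le v\big)\to-I(v)\qquad(v>v_*).
\]
For $v<v_*$, this probability is zero when $N$ is large.
\end{theorem}

The density that minimizes the mean \cite{BR} is also optimal for the fluctuations.

\begin{corollary}\label{affine}
If $K$ is $C^2$ with $\kappa>0$, then $g=\kappa^{1/(n+1)}/\as(K)$ is the unique minimizer of $\tau$, and also of $b$, among continuous positive densities.
\end{corollary}

\begin{remark}\label{window}
If $P_N\not\subset L$, then $V_N\ge t_0$ for some $t_0=t_0(K,L)>0$. Hence, in Theorem \ref{main}, $V_N=|P_N\setminus K|$ with probability at least $1-Ce^{-cN}$.
\end{remark}

\section{Prior work}

\subsection{Random polytopes}
The boundary model was studied in \cite{BR}, and \cite{HK} is the closest predecessor of this paper. We take from \cite{HK} the idea of writing the volume as an integral of indicators and splitting it into three layers $Y+Z+W$. Our layers are defined by probability rather than distance, and the outer one is evaluated rather than discarded. Besau, Rosen and Th\"ale \cite{BRT} proved a central limit theorem for the mean width in the same model. Fodor, Hug and Ziebarth \cite{FHZ} bounded the variance of the volume when the hyperplanes need not touch $K$.

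For convex hulls, Vu \cite{Vu} obtained Gaussian concentration in a restricted range, with an additive error term. Grote and Th\"ale \cite{GT} used cumulants to prove concentration and moderate deviations for Poisson polytopes in part of the moderate range, and suggested that Gaussian behavior might fail on the full range. Brunel \cite{Bru} and Pafis \cite{Pa} gave uncentered tail bounds under very general assumptions. We know of no earlier determination of the tail exponents of $V_N$.

\subsection{Concentration and large deviations}
Lemma \ref{entropy} adapts the inequalities of Shearer \cite{CGFS} and Finner \cite{Fi}, and their use for read-$k$ families in \cite{GLSS}. An adaptation is needed because each of our indicators depends on every $U_i$. The first bound in Lemma \ref{caps} is in the spirit of the cap estimates of B\'ar\'any and Larman \cite{BL}. Sampling from $K+B_n$ goes back to Dudley \cite{Du}.

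The minimum in Theorem \ref{exact}(a) has the form known for sums of independent stretched exponential variables; see Nagaev \cite{Na} and \cite{BKLP}. Hirsch and Willhalm established condensation at the scale of the mean for power-weighted edge lengths of spatial networks \cite{HW1}, and lower large deviations for related Poisson functionals \cite{HW2}. Our proof of Theorem \ref{ldp}(b) is a subadditivity argument in the tradition of \cite{SY}.

\section{Discussion: the regimes of deviation}

The two terms in \eqref{up} are equal at $t^*=N^{-\frac{4(n+1)}{(n-1)(n+3)}}$, which lies between $\sigma_N$ and $\E V_N$. At this point the bound is $2\exp(-cN^{\frac{n-1}{n+3}})$, already smaller than the exceptional probability in \cite{HK}. For $C^2$ bodies with positive curvature, our results give the following picture.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
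Event&Range&$-\ln\Pr\sim$\\\hline
$V_N-\E V_N\ge t$&$\sigma_N\ll t\ll t^*$&$t^2/(2\sigma_N^2)$\\
&$t\asymp t^*$&the minimum in Theorem \ref{exact}(a)\\
&$t^*\ll t\ll1$&$N(t/b)^{\frac{n-1}{n+1}}$\\
$V_N\ge t$&$t$ fixed&$NJ(t)$\\\hline
$V_N-\E V_N\le-t$&$\sigma_N\ll t\ll\E V_N$&$t^2/(2\sigma_N^2)$\\
$V_N\le vN^{-2/d}$&$v_*<v<\bar v$&$NI(v)$\\\hline
\end{tabular}
\end{center}
In particular, no unconditional Gaussian bound holds for $t\gg t^*$. We do not compute $I$; even the endpoint $v_*$ is unknown for $n\ge4$. We do not treat the single value $v=v_*$, and all limits are taken in fixed dimension.

\subsection*{Background and notation}
We write $B_n$ for the Euclidean unit ball, $d=n-1$, $\Omega=L\setminus K$, and $\ov\xi=\xi-\E\xi$ for a random variable $\xi$. The sets $\cC(E)$ are open, and $\cC(E)$ is unchanged if $E$ is replaced by the closed convex hull of $E\cup K$. For a point $y$ we write $\cC(y)$ and $p(y)$, and we put $q(y,z)=\mu(\cC(y)\cap\cC(z))$.

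Given $\gamma$, let $\lambda$ be $N^\gamma$ times Lebesgue measure on $\Omega$. Call $D(y):=Np(y)$ the \emph{depth} of $y$, and define
\[
F:=\lambda(P_N)=N^\gamma V_N,\qquad F_{M,T}:=\lambda\{y\in P_N:M<D(y)\le T\}.
\]
The constants $c,C>0$ may change from line to line. They depend only on $n,\gamma,A$ in Sections \ref{aux} and \ref{layers}, and elsewhere also on $K,L,\mu$. Further dependence is shown by subscripts.

\section{Auxiliary lemmas}\label{aux}

We use two classical results.

\begin{lemma}[McDiarmid \cite{Mc}]\label{mcd}
If a function $f$ of $N$ independent variables changes by at most $a$ when one variable is changed, then $\ln\E e^{\theta\ov f}\le Na^2\theta^2/8$ for all $\theta\in\R$.
\end{lemma}

\begin{lemma}[Plachky--Steinebach \cite{PS}]\label{ge}
Let $R=R_N\to\infty$ and $\tau>0$. If $R^{-1}\ln\E e^{\zeta R\xi_N}\to\tau^2\zeta^2/2$ for every $\zeta>0$, then $R^{-1}\ln\Pr(\xi_N\ge z)\to-z^2/(2\tau^2)$ for every $z>0$.
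\end{lemma}

By monotonicity, the last convergence is uniform on bounded subsets of $[0,\infty)$. The next lemma replaces the bounded differences method.

\begin{lemma}\label{entropy}
Let $E\subset\Omega$ be Borel. Let $w:E\to(0,\infty)$ be measurable and bounded away from $0$ and $\infty$, with $\int_{E\cap H_u}w\,d\lambda\le\frac13$ for every $u$. Then $\xi=\lambda(E\cap P_N)$ satisfies
\[
\ln\E e^{\theta\ov\xi}\le\int_Ee^{-D}\,w\,\big(e^{\theta/w}-1-\theta/w\big)\,d\lambda\qquad(\theta\in\R).
\]
\end{lemma}

\begin{proof}
Let $\Ent$ denote relative entropy with respect to $\mu$ or $\mu^{\otimes N}$. Let $\kl(a,p)$ be the relative entropy of Bernoulli$(a)$ with respect to Bernoulli$(p)$. We first show that every probability measure $m=f\mu$ satisfies
\begin{equation}\label{one}
\int_Ew(y)\kl\big(m(\cC(y)),p(y)\big)\,d\lambda(y)\le\Ent(m).
\end{equation}
Fix $y$, and put $a=m(\cC(y))$ and $p=p(y)$. We may assume $0<p<1$ and $a\ne p$, since otherwise $\kl(a,p)=0$. The number $\kl(a,p)$ is the total mass of the measure with density $|a-v|/(v(1-v))$ on the interval between $a$ and $p$. The barycenter of this measure is at most $(1+p)/2$. This is clear if $a<p$, and if $a>p$ it holds because the density is decreasing. Integrating $1-v$ against the measure and using Jensen's inequality, we get
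\[
\frac{1-p}2\kl(a,p)\le a\ln\frac ap-a+p\le\int_{\cC(y)}(f\ln f-f+1)\,d\mu .
\]
Since also $\kl(a,p)\le\Ent(m)$, it follows that
\[
\kl(a,p)\le\int_{\cC(y)}\big[2(f\ln f-f+1)+\Ent(m)\big]\,d\mu .
\]
The integrand is nonnegative and its integral over $\Sp$ is $3\Ent(m)$. Fubini's theorem and the assumption on $w$ give \eqref{one}.

Now let $\Q$ have density proportional to $e^{\theta\xi}$, and let $m_i$ be the conditional law under $\Q$ of $U_i$ given $U_1,\dots,U_{i-1}$. Put $a_y=\Q(y\in P_N)$ and $\pi_y=(1-p(y))^N$. By data processing, $\kl(a_y,\pi_y)$ is at most the relative entropy of the vector $(\mathbf 1_{\cC(y)}(U_i))_{i\le N}$. By the chain rule and the convexity of $\kl$, this is at most $\sum_i\E_\Q\kl(m_i(\cC(y)),p(y))$. Hence \eqref{one} yields
\[
\int_Ew\kl(a_y,\pi_y)\,d\lambda\le\sum_i\E_\Q\Ent(m_i)=\Ent(\Q).
\]
Finally, $za-\kl(a,\pi)\le\ln(1+\pi(e^z-1))\le\pi(e^z-1)$ for all real $z$. Therefore
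\[
\ln\E e^{\theta\xi}=\theta\int_Ea_y\,d\lambda-\Ent(\Q)\le\int_Ew\,\pi_y(e^{\theta/w}-1)\,d\lambda .
\]
Subtract $\theta\E\xi=\theta\int_E\pi_y\,d\lambda$ and use $\pi_y\le e^{-D(y)}$.
\end{proof}

\begin{lemma}\label{caps}
Assume condition {\rm(i)} of Theorem \ref{equiv}. For all $u\in\Sp$, $r\ge0$ and Borel $E\subset\Omega$,
\begin{align}
\lambda(H_u\cap\{D\le r\})&\le Cr^\gamma,\label{cap}\\
\lambda(E\cap\{D\le r\})&\le CNp(E)\,r^{\gamma-1}.\label{wet}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $G=\Omega\cap H_u\cap\{D\le r\}$ has positive volume. Choose a simplex $\Delta$ with vertices in $G$ whose volume is at least half the supremum over all such simplices. The barycentric coordinates of every point of $G$ are then at most $2$ in absolute value, so $|G|\le4^nn!\,|\Delta|$. By convexity, $\Delta\subset L\cap H_u\subset\Omega$. A halfspace that meets $\Delta$ contains one of its vertices, so $p(\Delta)\le(n+1)r/N$. Thus $|\Delta|\le A((n+1)r/N)^\gamma$, which proves \eqref{cap}.

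For $r>0$ and $E'=E\cap\{r/2<D\le r\}$, Fubini's theorem gives
\[
\frac r2\lambda(E')\le\int_{E'}D\,d\lambda=N\int_{\cC(E)}\lambda(E'\cap H_u)\,d\mu(u)\le CNp(E)r^\gamma .
\]
Also $\lambda\{D=0\}=0$, because $\cC(\{D=0\})$ is a union of open null sets and $\Phi(0)=0$. Summing over dyadic values of $r$ gives \eqref{wet}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{equiv} and Corollary \ref{general}}

\subsection{Concentration for a layer}\label{layers}

\begin{lemma}\label{layer}
Assume {\rm(i)}, and let $0\le M<T\le\infty$. Then
\begin{equation}\label{mgf}
\ln\E e^{\theta\ov F_{M,T}}\le Ce^{-M/4}N\theta^2\qquad\text{for all }\theta\le cT^{1-\gamma},
\end{equation}
where $T^{1-\gamma}=0$ if $T=\infty$. In particular $\var F_{M,T}\le Ce^{-M/4}N$, and for $x>0$,
\begin{align}
\Pr(\ov F_{M,T}\le-x)&\le\exp(-ce^{M/4}x^2/N),\label{l1}\\
\Pr(\ov F_{M,T}\ge x)&\le\exp\big(-c\min\{e^{M/4}x^2/N,\ xT^{1-\gamma}\}\big).\label{l2}
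\end{align}
Moreover, $\E F_{M,\infty}\le CNe^{-M/2}$, and for $x\ge\sqrt N$,
\begin{equation}\label{l3}
\Pr(\ov F_{M,\infty}\ge x)\le C\exp\big(-c\min\{e^{M/4}x^2/N,\ x^{1/\gamma}\}\big).
\end{equation}
\end{lemma}

\begin{proof}
On $E=\Omega\cap\{M<D\le T\}$, take
\[
w=\frac{c_1}{(1+D)^{\gamma+1}}+\frac{2\theta_+}{1+D}.
\]
Summing \eqref{cap} over dyadic ranges of $D$ gives $\int_{E\cap H_u}w\,d\lambda\le Cc_1+C\theta_+T^{\gamma-1}$, where the last term is absent if $\theta\le0$. This is at most $\frac13$ if $c_1$ and $c$ are small. We have $\theta/w\le(1+D)/2$ and $e^z-1-z\le z^2e^{z_+}/2$. Hence Lemma \ref{entropy} bounds the left side of \eqref{mgf} by
\[
C\theta^2\int_{\{D>M\}}(1+D)^{\gamma+1}e^{-D/2}\,d\lambda .
\]
By \eqref{wet}, $\lambda\{D\le r\}\le CNr^{\gamma-1}$. This proves \eqref{mgf}, and likewise $\E F_{M,\infty}\le\int_{\{D>M\}}e^{-D}d\lambda\le CNe^{-M/2}$. Letting $\theta\uparrow0$ gives the variance bound, and Chernoff's method gives \eqref{l1} and \eqref{l2}.

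For \eqref{l3}, take $T=x^{1/\gamma}$ and use $\ov F_{M,\infty}\le\ov F_{M,T}+F_{T,\infty}$, where $F_{M,T}=0$ if $T\le M$. The first term is controlled by \eqref{l2}. Since $N/x\le x=T^\gamma$, Markov's inequality gives
\[
\Pr(F_{T,\infty}\ge x/2)\le CT^\gamma e^{-T/2}\le Ce^{-T/4}.\qedhere
\]
\end{proof}

\subsection{Concluding Theorem \ref{equiv}}
Assume (i). Then $F=F_{0,\infty}$, so $\E V_N\le CN^{1-\gamma}\to0$. Put $x=N^\gamma t$. The lower tail bound is \eqref{l1}. The upper tail bound is \eqref{l3} if $x\ge\sqrt N$; the prefactor can be made $2$ by decreasing $c$. For $x<\sqrt N$ it is trivial once $c\le\ln2$.

Conversely, assume (ii), and let $E\subset\Omega$ have $|E|=s>0$ and $p(E)\le h\le\frac12$. For large $N$ we have $\E V_N\le s/2$, and since $2\gamma-1>1$,
\[
(1-h)^N\le\Pr(V_N\ge s)\le2\exp\big(-cN(s/2)^{1/\gamma}\big).
\]
Letting $N\to\infty$ gives $c(s/2)^{1/\gamma}\le2h$. For $h>\frac12$, use $\Phi(h)\le|L|$. \qed

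\subsection{Concluding Corollary \ref{general} and Theorem \ref{main}}\label{verify}
We begin with Corollary \ref{general}(a). Write $z\in\Sigma:=\partial(K+B_n)$ as $z=x+u$, where $x$ is the nearest point of $K$ and $u$ is the unit normal. Every $y\in\Omega$ has the form $x+su$ for some such $z$, with $0<s\le C$. For another point $z'=x'+u'$ of $\Sigma$ we have $\ip{x-x'}u\ge0\ge\ip{x-x'}{u'}$. Thus $\|x-x'\|^2+\|u-u'\|^2\le\|z-z'\|^2$, and
\[
\ip{y-x'}{u'}\ge s\ip u{u'}+\ip{x-x'}{u'-u}\ge s-\tfrac{1+s}2\|z-z'\|^2 .
\]
So $u'\in\cC(y)$ whenever $\|z-z'\|<c\sqrt s$, and $p(y)\ge cs^{d/2}$.

If $p(E)\le h$, the points of $E$ therefore have $s\le Ch^{2/d}$. The corresponding points $z$ have normals in $\cC(E)$, so they lie in a subset of $\Sigma$ of area at most $Ch$. The map $(z,s)\mapsto y$ is Lipschitz, so $|E|\le Ch^{1+2/d}$. This is (i) with $\gamma=\frac{n+1}{n-1}$.

If a ball rolls freely in $K$, then $x\mapsto x+\nu(x)$ is a Lipschitz map of $\partial K$ onto $\Sigma$ that preserves normals. The boundary model with $\inf g>0$ then satisfies the hypothesis of (a), and Theorem \ref{main} follows.

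For (b), assume $r_0B_n\subset K$, and write $y\in\Omega$ as $(1+s)x$ with $x\in\partial K$. For $x'\in\partial K$,
\[
\ip{y-x'}{\nu(x')}\ge sr_0-(1+s)\|x-x'\|.
\]
Hence $p(y)\ge cs^d$, and the preceding argument gives $\Phi(h)\le Ch^{1+1/d}$.

For the example, attach to a ball a sequence of small disjoint tangent cones, and cut off the apex of the $j$th cone at distance $\ell_j$. The removed tip $E_j$ has volume $c_j\ell_j^n$. Almost every tangent hyperplane that cuts it is that of the new facet, so $p(E_j)\le C_j\ell_j^{n-1}$. Here $c_j$ and $C_j$ do not depend on the $\ell_i$. If $\ell_j\to0$ fast enough, then $|E_j|\ge j\,p(E_j)^{n/(n-1)+1/j}$, so (i) fails for every $\gamma>\frac n{n-1}$. \qed

\section{Proof of Theorem \ref{exact}}

In this section $\gamma=1+2/d$, condition (i) holds by Section \ref{verify}, and we identify $\cC(E)$ with its preimage in $\partial K$. Write $y\in\Omega$ as $x+s\nu(x)$, so that $dy=(1+O(s))\,ds\,dx$ and
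\begin{equation}\label{vis}
x'\in\cC(y)\iff\ip{x'-x}{\nu(x')}<s\ip{\nu(x)}{\nu(x')}.
\end{equation}
Near $x_0\in\partial K$, we use the projection onto the tangent plane as coordinates. If $Q_{x_0}$ is the second fundamental form, Taylor's theorem gives
\begin{equation}\label{taylor}
\ip{x'-x}{\nu(x')}=\tfrac12Q_{x_0}(x'-x)+o(\|x'-x\|^2)\qquad(x,x'\to x_0),
\end{equation}
uniformly in $x_0$. If $\kappa(x_0)>0$, the tangent plane at $x_0$ meets $K$ only in $x_0$. By \eqref{taylor} and compactness, it follows in that case that
\begin{equation}\label{strict}
\ip{x'-x}{\nu(x')}\ge c_{x_0}\|x'-x\|^2\quad\text{whenever one of $x,x'$ is close to $x_0$.}
\end{equation}
Consequently, $\cC(y)$ always contains the ball of radius $c\sqrt s$ about $x$ in $\partial K$. If $\kappa(x)>0$ and $s\to0$, then $\cC(y)$ is asymptotically the ellipsoid $\{\frac12Q_x(\cdot-x)<s\}$, and
\begin{equation}\label{depth}
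p(y)\sim\big(s/(g(x)\psi(x))\big)^{d/2}.
\end{equation}
If $\kappa(x)=0$, then $p(y)/s^{d/2}\to\infty$.

\subsection{The most efficient hole}

\begin{lemma}\label{iso}
$\Phi(h)\sim bh^\gamma$ as $h\to0$.
\end{lemma}

\begin{proof}
Let $O\subset\R^d$ be open, with $|O|=|B_d|r^d$. By the Brunn--Minkowski inequality, the set $\{\dist(\cdot,O^c)\ge a\}$ has volume at most $|B_d|(r-a)_+^d$. Multiply by $a$, integrate, and make a linear change of variables. For the distance defined by a positive definite form $Q$, we obtain
\begin{equation}\label{bm}
\int_O\tfrac12\dist_Q(x,O^c)^2\,dx\le\frac{(\det Q)^{1/d}}{n(n+1)|B_d|^{2/d}}\,|O|^\gamma,
\end{equation}
with equality for $Q$-balls.

Fix $\eps>0$. Let $x_0$ maximize $\psi$, put $Q=Q_{x_0}$, and let $O$ be the $Q$-ball about $x_0$ with $\mu(O)=h$. Let
\[
E=\big\{x+s\nu(x):x\in O,\ 0<s<\tfrac{1-\eps}2\dist_Q(x,O^c)^2\big\}.
\]
For small $h$, \eqref{vis}--\eqref{strict} show that $\cC(E)\subset O$. The equality case of \eqref{bm} gives $|E|\sim(1-\eps)bh^\gamma$. This proves the lower bound.

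For the upper bound, we may take $E\subset\Omega$ compact, with $p(E)\le h$. Let $\rho(x)$ be the largest $s$ with $x+s\nu(x)\in E$, or $0$ if there is none. Then $\rho\le Ch^{2/d}$ and $\{\rho>0\}\subset\cC(E)$. With $G=\{\rho>\eps h^{2/d}\}$, we have
\[
|E|\le(1+o(1))\int_G\rho\,dx+C\eps h^\gamma .
\]
Each point of $G$ is the center of a ball of radius $c\sqrt\eps\,h^{1/d}$ contained in $\cC(E)$. Hence $G$ is covered by $O_\eps(1)$ balls of radius $h^{1/d}$. For any fixed $T=T(\eps)$, we can therefore split $G$ into clusters $G_i$ of diameter $O_\eps(h^{1/d})$, at mutual distances greater than $3Th^{1/d}$.

Choose $x_i\in G_i$ and put $Q_i=Q_{x_i}+\eps\|\cdot\|^2$. In the coordinates at $x_i$, let $O_i$ be the union over $x\in G_i$ of the ellipsoids
\[
\{x':\tfrac12Q_i(x'-x)<(1-\eps)\rho(x)\}.
\]
Their radii are at most $Th^{1/d}$ for a suitable $T$, so the $O_i$ are disjoint. For small $h$ they lie in $\cC(E)$, by \eqref{vis} and \eqref{taylor}. On $G_i$ we have $(1-\eps)\rho\le\frac12\dist_{Q_i}(\cdot,O_i^c)^2$. Thus \eqref{bm} gives
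\[
(1-\eps)\int_{G_i}\rho\,dx\le(b_\eps+o(1))\,\mu(O_i)^\gamma,
\]
where $b_\eps\to b$ as $\eps\to0$. Since $\sum_i\mu(O_i)^\gamma\le h^\gamma$, the lemma follows.
\end{proof}

\subsection{The random variable $Y$ is Gaussian}
Fix $M>0$. Put $Y:=F_{0,M}$ and $\Omega_M:=\Omega\cap\{0<D\le M\}$. By \eqref{cap},
\[
\lambda(\Omega_M\cap H_u)\le\ell:=CM^\gamma\qquad\text{for every }u.
\]
So changing one $U_i$ changes $Y$ by at most $\ell$. Fubini's theorem also gives
\begin{equation}\label{fub}
\int_{\Omega_M}p\,d\lambda\le\ell,\qquad\int_{\Omega_M}q(y,z)\,d\lambda(z)\le\ell p(y).
\end{equation}
Define $\alpha_M,\beta_M$ and $\tau_M$ by restricting $r,r'$ in \eqref{ab} to $[0,M]$. Then $0<\tau_M\to\tau$ as $M\to\infty$.

\begin{lemma}\label{varY}
$N^{-1}\var Y\to\tau_M^2$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $y,z\in\Omega_M$ and $q=q(y,z)$, the covariance of the indicators of $y\in P_N$ and $z\in P_N$ is
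\[
(1-p(y))^N(1-p(z))^N\bigg[\Big(1+\frac{q-p(y)p(z)}{(1-p(y))(1-p(z))}\Big)^N-1\bigg].
\]
Since $p(y),p(z),q\le M/N$, this equals
\[
e^{-D(y)-D(z)}\big[e^{Nq}-1-D(y)D(z)/N\big]+O_M(q+N^{-2}).
\]
By \eqref{fub} and \eqref{wet}, the error integrates to $O_M(1)$. Therefore
\begin{equation}\label{vf}
\frac{\var Y}N=\frac1N\iint_{\Omega_M^2}e^{-D(y)-D(z)}(e^{Nq}-1)\,d\lambda\,d\lambda-\Big(\frac1N\int_{\Omega_M}De^{-D}d\lambda\Big)^2+o(1).
\end{equation}

Write $y=x+N^{-2/d}\hat s\,\nu(x)$. On $\Omega_M$ the variable $\hat s$ is bounded, and $N^{-1}d\lambda=(1+o(1))\,d\hat s\,dx$. The inner integral over $z$ is at most $e^MM\ell$, by \eqref{fub}. So dominated convergence applies in $(x,\hat s)$. Points with $\kappa(x)=0$ do not contribute, since $D(y)\to\infty$ there. If $\kappa(x)>0$, then \eqref{depth} shows that $D(y)\to r$, where $\hat s=g\psi r^{2/d}$. Thus $d\hat s\,dx=\psi\,d(r^{2/d})\,d\mu$, and the expression that is squared in \eqref{vf} tends to $\beta_M\int\psi\,d\mu$.

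Fix such an $x$. If $z\in\Omega_M$ and $q(y,z)>0$, two applications of \eqref{strict} show that the base point of $z$ is within $O_{x,M}(N^{-1/d})$ of $x$. Choose linear coordinates $w$, centered at $x$, in which $Q_x$-balls are round and $Ng(x)\,dx'=dw$. In these coordinates the base point of $z$ stays bounded. Moreover, $\cC(y)$ and $\cC(z)$ converge to balls of volumes $r$ and $r'$, and $d\lambda(z)$ becomes $\psi(x)\,d(r'^{\,2/d})\,dw$. Hence $Nq\to\omega(r,r',w)$. Since $\int\omega\,dw=rr'$, the first term of \eqref{vf} tends to $(\alpha_M+\beta_M^2)\int\psi^2d\mu$.
\end{proof}

\begin{lemma}\label{mgfY}
For $|\theta|\le1$, we have $\ln\E e^{\theta\ov Y}=\frac12\theta^2\var Y+O_M(N|\theta|^3)$.
\end{lemma}

\begin{proof}
Let $\mathcal F_i$ be generated by $U_1,\dots,U_i$, and let $P_0=\R^n$. The martingale differences of $Y$ are
\[
\Delta_i=\int_{\Omega_M\cap P_{i-1}}(1-p(y))^{N-i}\big(p(y)-\mathbf 1_{\cC(y)}(U_i)\big)\,d\lambda(y),\qquad|\Delta_i|\le\ell .
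\]
Put $S=\sum_i\E[\Delta_i^2\mid\mathcal F_{i-1}]$, so that $\E S=\var Y\le N\ell^2$. The $i$th summand is
\[
\iint_{(\Omega_M\cap P_{i-1})^2}(1-p(y))^{N-i}(1-p(z))^{N-i}\big(q(y,z)-p(y)p(z)\big)\,d\lambda\,d\lambda .
\]
Changing one $U_j$ alters $\Omega_M\cap P_{i-1}$ by a set of measure at most $2\ell$. By \eqref{fub}, each summand then changes by at most $8M\ell^2/N$. Lemma \ref{mcd} gives $\ln\E e^{\zeta\ov S}\le C_MN\zeta^2$ for all real $\zeta$. Also, expanding $\ln\E[e^{\theta\Delta_i}\mid\mathcal F_{i-1}]$ to second order and iterating, we obtain
\[
\E\exp(\theta\ov Y-\theta^2S/2)=\exp(O_M(N|\theta|^3))\qquad(|\theta|\le2).
\]
For $0<|\theta|\le1$, take the conjugate exponents $a=1+|\theta|$ and $a'=a/|\theta|$. H\"older's inequality gives
\begin{align*}
\E e^{\theta\ov Y}&\le\big(\E e^{a\theta\ov Y-a^2\theta^2S/2}\big)^{1/a}\big(\E e^{a'a\theta^2S/2}\big)^{1/a'},\\
\E e^{\theta\ov Y/a-\theta^2S/(2a^2)}&\le\big(\E e^{\theta\ov Y}\big)^{1/a}\big(\E e^{-a'\theta^2S/(2a^2)}\big)^{1/a'}.
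\end{align*}
Since $a'\theta^4=O(|\theta|^3)$, these are the required upper and lower bounds.
\end{proof}

Recall that $\var(F-Y)\le Ce^{-M/4}N$. Letting $N\to\infty$ and then $M\to\infty$, Lemma \ref{varY} gives $N^{-1}\var F\to\tau^2$. In the same way, Lemma \ref{mgfY} with $\theta=\zeta/\sqrt N$ gives the central limit theorem. Moreover, if $R\to\infty$ and $R=o(N)$, then Lemma \ref{ge} yields
\begin{equation}\label{mdp}
\ln\Pr(\ov Y\ge z)=-\frac{z^2}{2\tau_M^2N}+o(R),\qquad\text{uniformly for }0\le z\le C'\sqrt{NR},
\end{equation}
for every fixed $C'$.

\subsection{The random variable $W$ is controlled by a few points}
Let $\mathcal G$ be the grid $L\cap N^{-2\gamma}\mathbb Z^n$.

\begin{lemma}\label{few}
Fix $\eps,\delta,\Lambda>0$. There is $k$ such that the following holds for all large $N$ and all $R\ge1$, with $W:=F_{\delta R,\infty}$. Every realization of $P_N$ contains a set $E\subset\mathcal G$ of at most $k$ points such that
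\[
Np(E)>\Lambda R\qquad\text{or}\qquad W\le N^\gamma\Phi(p(E))+\eps R^\gamma .
\]
\end{lemma}

\begin{proof}
Let $P'=\conv(\mathcal G\cap P_N)$. It contains every point of $P_N\cap L$ at distance more than $\sqrt n\,N^{-2\gamma}$ from the boundary of that set. Hence $\lambda(P_N\setminus P')\le CN^{-\gamma}\le\eps R^\gamma/3$.

Start with $E_0=\emptyset$. As long as $Np(E_0)\le\Lambda R$ and some $y\in P'$ satisfies
\[
N\mu(\cC(y)\setminus\cC(E_0))>\delta R/2,
\]
add such a point to $E_0$. This stops after at most $2\Lambda/\delta+1$ steps. If it stops with $Np(E_0)>\Lambda R$, put $E_1=\emptyset$.

Otherwise $D\le(\Lambda+\delta)R$ on $P'$. By \eqref{cap}, every convex set $P'\cap H_u$ then has $\lambda$-measure at most $C(\Lambda+\delta)^\gamma R^\gamma$. Let $G=P'\cap\{D>\delta R\}$. If $G$ is empty, put $E_1=\emptyset$. If not, draw $u$ from $\mu$ conditioned on $\cC(E_0)$. Each point of $G$ lies in $H_u$ with probability at least $\delta/(2\Lambda)$. Averaging shows first that $\lambda(G)\le C_{\delta,\Lambda}R^\gamma$. It shows next, with $m=m(\eps,\delta,\Lambda)$ independent draws, that some $H_{u_1},\dots,H_{u_m}$ cover $G$ up to measure $\eps R^\gamma/3$.

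By John's theorem and compactness, every bounded convex set contains a polytope with $O_{n,\eta}(1)$ vertices and at least a fraction $1-\eta$ of its volume. Apply this to each $P'\cap H_{u_j}$. We obtain a set $E_1\subset P'$ of bounded cardinality with $\lambda(G\setminus\conv E_1)\le2\eps R^\gamma/3$.

By Carath\'eodory's theorem, there is $E\subset\mathcal G\cap P_N$ of bounded cardinality with $\conv E\supset E_0\cup E_1$. In the first case, $Np(E)\ge Np(E_0)>\Lambda R$. In the second,
\[
W\le\lambda(\conv E)+\eps R^\gamma\le N^\gamma\Phi(p(E))+\eps R^\gamma.\qedhere
\]
\end{proof}

\subsection{Concluding Theorem \ref{exact}(a)}
Put $x=N^\gamma t$, so that $x/\sqrt N\to\infty$ and $x^{1/\gamma}=o(N)$. Define
\[
\cR(x):=\min_{s\ge0}\Big\{\frac{(x-s)_+^2}{2\tau^2N}+\Big(\frac sb\Big)^{1/\gamma}\Big\},
\]
and define $\cR_M$ in the same way with $\tau_M$. We must show that $-\ln\Pr(\ov F\ge x)\sim\cR(x)$. Note that $\cR(x)\asymp\min\{x^2/N,x^{1/\gamma}\}$, that $\cR(x)\le\cR(ax)\le a^2\cR(x)$ for $a\ge1$, and that $\cR_M/\cR\to1$ uniformly as $M\to\infty$. Passing to subsequences, it suffices to treat two cases. Fix a small $\eps>0$.

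\emph{Case 1: $x^2/N=o(x^{1/\gamma})$.} The minimizing $s$ is $o(x)$, so $\cR(x)\sim R/(2\tau^2)$ with $R=x^2/N$. By \eqref{l1} and \eqref{l3}, for large $N$,
\[
\Pr(|\ov F-\ov Y|\ge\eps x)\le C\exp(-c\eps^2e^{M/4}R).
\]
For large $M$ this is negligible compared with the probabilities $\Pr(\ov Y\ge(1\pm\eps)x)$, which are given by \eqref{mdp}. Letting $M\to\infty$ and then $\eps\to0$ proves the claim.

\emph{Case 2: $x^2/N\ge c_0x^{1/\gamma}$ for some $c_0>0$.} Put $R=x^{1/\gamma}$ and $\Lambda=2b^{-1/\gamma}$. Then $\cR(x)\asymp R$ and $\cR_M(x)\le\Lambda R/2$. Also $\ln N=o(R)$, $R=o(N)$ and $R=o(x)$. Split
\[
F=Y+Z+W,\qquad Z:=F_{M,\delta R},\qquad W:=F_{\delta R,\infty}.
\]
Lemma \ref{layer} gives $\E W\to0$. By \eqref{l1} and \eqref{l2}, if $M$ is large and $\delta$ is small, then for large $N$,
\begin{equation}\label{Z}
\Pr(|\ov Z|\ge\eps x)\le2\exp\big(-c\min\{c_0\eps^2e^{M/4},\ \eps\delta^{1-\gamma}\}R\big)\le e^{-\Lambda R}.
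\end{equation}

We next show that a hole has little effect on $Y$. Let $E$ be a fixed set with $Np(E)\le\Lambda R$. A sample conditioned on $E\subset P_N$ is obtained by redrawing, from $\mu$ conditioned on $\cC(E)^c$, those $U_i$ that fall in $\cC(E)$. Their number $B$ is binomial with mean at most $\Lambda R$, and the redrawing changes $Y$ by at most $\ell B$. For large $N$,
\[
\Pr(\ell B\ge\eps x)\le\exp(2\Lambda R-\eps x/\ell)\le e^{-\Lambda R}.
\]
Hence, for every real $z$,
\begin{equation}\label{couple}
\Pr(\ov Y\ge z+\eps x)-e^{-\Lambda R}\le\Pr(\ov Y\ge z\mid E\subset P_N)\le\Pr(\ov Y\ge z-\eps x)+e^{-\Lambda R}.
\end{equation}

\emph{Upper bound.} Suppose that $\ov F\ge x$ and $\ov Z<\eps x$. Take $E$ from Lemma \ref{few}, and put $s=N^\gamma\Phi(p(E))$. There are $e^{o(R)}$ possible sets $E$. Each one with $Np(E)>\Lambda R$ lies in $P_N$ with probability at most $e^{-\Lambda R}$. For the others, Lemma \ref{few} gives $\ov Y\ge(1-2\eps)x-s$, and Lemma \ref{iso} gives
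\[
\Pr(E\subset P_N)\le e^{-Np(E)}\le\exp\big(-(s/b)^{1/\gamma}+o(R)\big).
\]
By \eqref{couple}, \eqref{mdp} and monotonicity,
\[
\Pr\big(\ov Y\ge(1-2\eps)x-s\mid E\subset P_N\big)\le\exp\Big(-\min\Big\{\frac{((1-3\eps)x-s)_+^2}{2\tau_M^2N},\ \Lambda R\Big\}+o(R)\Big).
\]
The error terms are uniform in $E$. A union bound and \eqref{Z} now yield
\[
\ln\Pr(\ov F\ge x)\le-\cR_M((1-3\eps)x)+o(R).
\]

\emph{Lower bound.} Let $s\in[0,x]$ attain the minimum in $\cR_M(x)$. By Lemma \ref{iso}, there is $E\subset\Omega$ with $\lambda(E)\ge s$ and $Np(E)\le(s/b)^{1/\gamma}+o(R)\le\Lambda R$. By \eqref{wet},
\[
\lambda(E\cap\{D\le\delta R\})\le C\Lambda\delta^{\gamma-1}x\le\eps x
\]
if $\delta$ is small. So $E\subset P_N$ implies $W\ge s-\eps x$. By \eqref{couple} and \eqref{mdp},
\[
\Pr\big(E\subset P_N,\ \ov Y\ge x-s-\eps x\big)\ge(1-p(E))^N\big(\Pr(\ov Y\ge x-s)-e^{-\Lambda R}\big)\ge e^{-\cR_M(x)-o(R)}.
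\]
Removing the event in \eqref{Z}, we conclude that
\[
\ln\Pr(\ov F\ge(1-4\eps)x)\ge-\cR_M(x)-o(R).
\]
Apply this with $x/(1-4\eps)$ in place of $x$. Letting $M\to\infty$ and then $\eps\to0$ in the two bounds completes the proof. \qed

\subsection{Concluding Theorem \ref{exact}(b)}
Here $x=N^\gamma t=o(N)$. By Lemma \ref{ge} with $\xi_N=-\ov F/x$ and $R=x^2/N$, it suffices to prove that
\begin{equation}\label{neg}
\ln\E e^{-\theta\ov F}=(\tau^2/2+o(1))N\theta^2\qquad\text{whenever }0<\theta=\theta_N\to0.
\end{equation}
Put $F'=F_{M,\infty}=F-Y$. For fixed conjugate exponents $a,a'$, H\"older's inequality, \eqref{mgf} and Lemma \ref{mgfY} bound the left side of \eqref{neg} above by
\[
\big(a\tau_M^2/2+Ca'e^{-M/4}+o(1)\big)N\theta^2 .
\]
Let $M\to\infty$ and then $a\downarrow1$ to get the upper bound.

For the lower bound, let $\Q$ have density proportional to $e^{-\theta Y}$. Jensen's inequality gives
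\[
\ln\E e^{-\theta\ov F}\ge\ln\E e^{-\theta\ov Y}-\theta(\E_\Q F'-\E F').
\]
Under $\Q$, the law of each $U_i$ given the others dominates $e^{-\theta\ell}\mu$. Hence $\Q(y\in P_N)\le(1-e^{-\theta\ell}p(y))^N$. For large $N$, the mean value theorem and \eqref{wet} then give
\[
\E_\Q F'-\E F'\le\theta\ell\int_{\{D>M\}}De^{-D/4}\,d\lambda\le CM^\gamma e^{-M/8}N\theta .
\]
Apply Lemma \ref{mgfY} and let $M\to\infty$. \qed

\subsection{Proof of Corollary \ref{affine}}
The integral $\int\psi^{1/\gamma}d\mu$ is a dimensional multiple of $\as(K)$, so it does not depend on $g$. By Jensen's inequality, $\int\psi^2d\mu$ and $\max\psi$ are minimal exactly when $\psi$ is constant, and then $\var_\mu\psi=0$. Finally, $\psi$ is constant exactly when $g$ is proportional to $\kappa^{1/(n+1)}$. \qed

\section{Proof of Theorem \ref{ldp}}

\subsection{The upper tail}
If $E\subset\Omega$ and $|E|\ge t$, then $\Pr(V_N\ge t)\ge(1-p(E))^N$. This gives the lower bound. For the upper bound, fix $\eps>0$ and a sufficiently fine finite grid $\mathcal G\subset L$, independent of $N$. If $V_N\ge t$, then $|\conv(\mathcal G\cap P_N)\setminus K|\ge t-\eps$. A union bound over the subsets of $\mathcal G$ gives
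\[
\Pr(V_N\ge t)\le2^{\#\mathcal G}e^{-NJ(t-\eps)}.
\]
It remains to check that $J$ is left continuous. Take nearly optimal sets for $J(t-1/j)$, and let $K_j\subset L$ be their closed convex hulls with $K$. By Blaschke's selection theorem, we may assume that $K_j\to K_\infty$. Then $|K_\infty\setminus K|\ge t$. Every $u\in\cC(K_\infty)$ lies in $\cC(K_j)$ for large $j$, so $p(K_\infty)\le\liminf p(K_j)$. This proves (a). \qed

\subsection{The lower tail}
Put $\varphi_N(v):=N^{-1}\ln\Pr(N^{2/d}V_N\le v)$.

\begin{lemma}\label{sub}
Given $v_1,v_2,\eps>0$, all sufficiently large $N$ satisfy
\[
\liminf_{N'\to\infty}\varphi_{N'}\Big(\frac{v_1+v_2}2+\eps\Big)\ge\frac{\varphi_N(v_1)+\varphi_N(v_2)}2-\eps .
\]
\end{lemma}

\begin{proof}
We assemble a large sample from shrunken copies of small ones. Fix a small $\eta>0$. Below, $C$ may depend on $v_1,v_2$, but not on $\eta$.

Choose finitely many small disjoint closed patches $S_j\subset\partial K$, each the graph over a cube in the tangent plane at one of its points. We identify each patch with its cube. We can arrange that the remainder $S_0$ has $\mu(\ov{S_0})\le\eta$, and that the following hold on a neighborhood of each $S_j$, up to factors $1+\eta$. The area element is $1$ and $g$ is constant. By \eqref{taylor}, the height $\ip{x'-x}{\nu(x')}/\ip{\nu(x)}{\nu(x')}$ of the tangent plane at $x'$ above $x$ is $\frac12Q_j(x'-x)$, for a fixed positive form $Q_j$.

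For a finite set $\xi\subset\partial K$, let $V(\xi)$ be the corresponding volume difference, and put
\[
G(\xi):=\sum_{j\ge1}\int_{S_j}\tfrac12\dist_{Q_j}\big(x,(\xi\cap S_j)\cup\partial S_j\big)^2\,dx .
\]
Let $s>0$ be less than $(1+\eta)^{-1}$ times the integrand at $x$. Then $\cC(x+s\nu(x))$ contains $x$ and misses $\partial S_j$ and $\xi\cap S_j$. This set is connected, because its Gauss image is spherically convex. So it misses all of $\xi$. Hence $G(\xi)\le(1+C\eta)V(\xi)$.

Let $k$ be a large even integer, and put $N_1=k^dN$. Divide every cube into $k^d$ equal subcubes. Let $T_i$, $1\le i\le k^d$, map each cube homothetically onto its $i$th subcube and fix $S_0$ pointwise. Let $\xi_1,\dots,\xi_{k^d}$ be independent $N$-point samples, and let $\xi=\bigcup_iT_i\xi_i$. Consider the event that $N^{2/d}V(\xi_i)\le v_1$ for the first half of the indices and $N^{2/d}V(\xi_i)\le v_2$ for the second half. Its probability is $e^{N_1\varphi}$, where $\varphi=\frac12(\varphi_N(v_1)+\varphi_N(v_2))$. On this event, the functional $G'$ defined like $G$ from the subcubes satisfies
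\begin{equation}\label{Gp}
G'(\xi)\le k^{-d-2}\sum_iG(\xi_i)\le\Big(\frac{v_1+v_2}2+C\eta\Big)N_1^{-2/d}.
\end{equation}

The mixture $\mu'=k^{-d}\sum_i(T_i)_*\mu$ satisfies $\mu'\le(1+C\eta)\mu$. In a sample of $N_1$ points from $\mu'$, each of the $k^d$ components is used exactly $N$ times with probability at least $(N+1)^{-k^d}$, since this is the most likely count. Given that, the sample has the law of $\xi$. So a sample of $N_1$ points from $\mu$ satisfies the final bound in \eqref{Gp} with probability at least
\[
\exp\big(N_1(\varphi-C\eta-N^{-1}\ln(N+1))\big).
\]

We now add points along the seams and in $S_0$. For small $r$, the Voronoi cells of a maximal $r$-separated subset of $\partial K$ have diameter at most $2r$ and measure at least $cr^d$. For $r=\eta N_1^{-1/d}$, at most $C_\eta N_1N^{-1/d}$ cells meet the boundaries of the subcubes. For $r=N_1^{-1/d}$ and large $k$, at most $C\eta N_1$ cells meet $S_0$. The probability that $m$ new points occupy $m$ given disjoint cells, each of measure at least $a$, is at least $m!\,a^m\ge(ma/e)^m$. Hence, if $N\ge N_0(\eta)$, two further batches with at most $C\eta N_1$ points in total occupy all these cells with probability at least $\exp(-C\eta\ln(1/\eta)N_1)$.

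In that case, the height of the polytope above $S_0$ is at most $CN_1^{-2/d}$. Above a subcube, it is at most $1+C\eta$ times the integrand of $G'$, plus $C\eta N_1^{-2/d}$. The volume difference is therefore at most $(\frac{v_1+v_2}2+C\eta)N_1^{-2/d}$.

We have used at most $(1+C\eta)N_1$ points, and further points only decrease the volume. Given a large $N'$, take the largest even $k$ with $(1+C\eta)k^dN\le N'$. Then $N_1\le N'\le(1+2C\eta)N_1$. Choosing $\eta$ small and then $N$ large proves the lemma.
\end{proof}

Define $\varphi(v):=\lim_{\eps\downarrow0}\liminf_N\varphi_N(v+\eps)$. By Lemma \ref{sub}, the nondecreasing function $\varphi$ is midpoint concave. The case $v_1=v_2$ also gives $\limsup_N\varphi_N(v)\le\varphi(v)$.

Let $v>v_*$. By \eqref{gruber}, for large $N$ some $N$ tangent halfspaces give $N^{2/d}V_N<v$. The volume depends continuously on the points of tangency and $g>0$, so $\varphi_N(v)>-\infty$. Lemma \ref{sub} then shows that $\varphi$ is finite on $(v_*,\infty)$. It is therefore concave and continuous there. Since $\liminf_N\varphi_N(v)\ge\varphi(v-\eps)$ for every $\eps>0$, we get $\varphi_N(v)\to\varphi(v)$. Put $I=-\varphi$.

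By \eqref{low}, $I(v)\ge c(\bar v-v)^2$ for $v<\bar v$. By \eqref{up}, $I(v)=0$ for $v>\bar v$. Finally, let $v<v_*$ and let $N$ be large. By Remark \ref{window}, the event $N^{2/d}V_N\le v$ would force $P_N\subset L$, and this contradicts \eqref{gruber}. \qed

\end{document}
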